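\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.5in,9.2in},centering,letterpaper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kn}{\tfrac23}
\newcommand{\wre}{w_{\mathrm r}}
\newcommand{\IH}{I_{\mathrm H}}
\DeclareMathOperator{\med}{med}

\title{Target patterns and repetitive firing in excitable FitzHugh--Nagumo media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nerve, heart tissue and chemical reagents, a small region that is driven into oscillation can send an endless train of pulses into its excitable surroundings. We study this phenomenon in the FitzHugh--Nagumo equations on $\R^n$, $n\le3$, with a steady, radial, compactly supported applied current. For FitzHugh's full range of kinetic parameters, an explicit interval of current strengths starting at the Hopf threshold, and currents whose support is small compared to the wavelength, we prove that there is a time-periodic solution of large amplitude whenever recovery is sufficiently slow. In each period it launches one pulse, which travels to infinity. In the far field the solution converges to a periodic wave train, exponentially on the line and with a logarithmic phase correction in higher dimensions. This gives a rigorous construction of target patterns of the kind described formally by Tyson and Fife, and of repetitive firing in a nerve cable. The proof combines a fixed point argument for a problem with artificial feedback, Liouville theorems for the fast layers, and one solvability condition for each layer.
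\end{abstract}

\section{Introduction}

An excitable medium has a stable rest state, but responds to a sufficiently strong stimulus with a large pulse that travels without attenuation. Many rhythms in nature arise when a small part of such a medium is held in an oscillatory state. A nerve fiber encodes a sustained current as a periodic train of action potentials, the sinoatrial node paces the heart, and impurities in the Belousov--Zhabotinsky reagent surround themselves with expanding concentric rings~\cite{ZZ}. The oscillating region is called a pacemaker, and the resulting wave field a target pattern.

The standard conceptual model of an excitable medium is the FitzHugh--Nagumo system~\cite{FH,NAY}
\begin{equation}\label{eq:fhn}
\begin{cases}
\eps u_t=\eps^2\Delta u+f(u)-v+I(|x|),\\
\phantom{\eps}v_t=u+a-\gamma v,
\end{cases}
\qquad f(u)=u-\tfrac13u^3,\qquad x\in\R^n .
\end{equation}
Here $u$ is the membrane potential, $v$ is a recovery variable, $I$ is a time-independent applied current, and $0<\eps\ll1$ is the ratio of the two time scales. Lengths are scaled so that pulses have width and speed of order one. We impose FitzHugh's conditions
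\begin{equation}\label{eq:par}
0<\gamma<1,\qquad 1-\kn\gamma<a<1 .
\end{equation}
For $I=0$ the kinetics then have a single equilibrium, which is stable and has $u<-1$ and $v=\wre\in(-\kn,0)$. Under a spatially uniform current this equilibrium undergoes a Hopf bifurcation, at a current that tends to
\[
\IH:=\kn-(1-a)/\gamma\in(0,\kn)
\]
as $\eps\to0$. We model a pacemaker by a localized current whose peak exceeds this value:
\begin{equation}\label{eq:I}
I:[0,\infty)\to[0,I_0]\ \text{is Lipschitz},\qquad \max I=I_0\in(\IH,\kn),\qquad I(r)=0\ \text{ for } r\ge\ell .
\end{equation}
For the classical values $a=0.7$, $\gamma=0.8$, the range of peak currents is $7/24<I_0<2/3$.

The accepted description of target patterns in excitable media is due to Tyson and Fife~\cite{TF,FT}. It treats the pattern as a succession of sharp fronts and backs, and it is based on formal asymptotics. For nerve cables, repetitive firing under a localized steady current was studied by Rinzel~\cite{R} and Rinzel and Keener~\cite{RK}, through simulations and the Hopf bifurcation of the steady state. Hopf bifurcations caused by oscillatory inclusions in bounded excitable domains are analyzed in~\cite{Art,Amb1}. These bifurcations produce oscillations of small amplitude, and do not show that pulses are emitted. Whether the signal of an oscillatory center propagates through excitable surroundings is the question raised, for a closely related model, in~\cite{AF,Amb2}.

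Rigorous constructions of target patterns have concerned media that oscillate everywhere. Kopell~\cite{Ko} treated impurities in such media, and Koll\'ar and Scheel~\cite{KS} treated weak radial inhomogeneities in general oscillatory systems, justifying the phase description of Hagan~\cite{Ha}. Nonlocal coupling and slowly decaying inhomogeneities are considered, at the level of phase equations, in~\cite{JV,Ja}. These results perturb a spatially homogeneous oscillation, which an excitable medium does not possess. For excitable systems, periodic wave trains of the homogeneous equation~\cite{Ca} and sharp interface limits on bounded time intervals~\cite{SS} are well understood, but neither provides a source for the waves.

In this article we prove that~\eqref{eq:fhn} has a target pattern in dimensions $n=1,2,3$, for all parameters~\eqref{eq:par} and all currents~\eqref{eq:I}, provided $\ell$ and then $\eps$ are small. We also prove that it converges to a wave train as $|x|\to\infty$. To our knowledge this is the first existence proof for a periodic source of pulses generated by a steady stimulus in an excitable reaction-diffusion medium.

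\begin{Remark}
The radius $\ell$ depends only on $a,\gamma,I_0$. Thus the pacemaker is small compared to a wavelength but wide compared to a front. The current is not small, and no monotonicity or nondegeneracy is required of its profile.
\end{Remark}

The solution is not stationary in any frame, so it cannot be found by phase space methods for traveling waves. Moreover, fronts and backs are born at folds of the critical manifold, and they have to be followed over an infinite distance. We therefore guess the arrival times of the front and the back, and modify $f$ away from these times so that $u$ is forced onto the expected branch. A feedback law makes the guess follow the actual transitions. The resulting problem has a solution by the Schauder--Tychonoff theorem, and most of the work lies in showing that this solution never feels the modification.

The far field is governed by the linearization about the solution. We attach one amplitude and one solvability condition to each fast jump, and use the derivative of the solution to cancel the unknown corrections to its profile. This technique was used for traveling pulses by Carter, de Rijk and Sandstede~\cite{CdRS} and for planar stripes by Bastiaansen, Carter and Doelman~\cite{BCD}. We need a version for solutions that are not known to be traveling waves.

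The article is organized as follows. In \S\ref{sec:sf} we describe the singular limit and state the main results. The target pattern is constructed in \S\ref{sec:ex}, and its far field is determined in \S\ref{sec:far}. We comment on open questions in \S\ref{sec:disc}. Appendix~\ref{app} contains the proof of a Liouville-type lemma.

\section{Slow-fast analysis of the singular limit}\label{sec:sf}

In the variable $w=v-I$, system~\eqref{eq:fhn} reads
\begin{equation}\label{eq:uw}
\eps u_t=\eps^2\Delta u+f(u)-w,\qquad w_t=u+a-\gamma(w+I).
\end{equation}
We introduce the critical manifolds in \S\ref{sec:crit}, the layer problem in \S\ref{sec:layer} and the slow flow in \S\ref{sec:slow}. These are combined into singular target patterns in \S\ref{sec:sing}, and the theorems follow in \S\ref{sec:main}. Throughout, $r=|x|$, radial functions are written as functions of either $x$ or $r$, and $\med$ is the median of three numbers.

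\subsection{Critical manifolds}\label{sec:crit}

The curve $f(u)=w$ has a lower branch $u=h_-(w)\le-1$ for $w\ge-\kn$, a middle branch $u=h_0(w)$ for $|w|\le\kn$, and an upper branch $u=h_+(w)\ge1$ for $w\le\kn$. They meet at the folds $\pm(1,\kn)$. To continue the outer branches past the folds, we set
\[
f_-(u)=f(u)-2(1+u)_+,\qquad f_+(u)=f(u)+2(1-u)_+ .
\]
These are strictly decreasing bijections of $\R$. Their inverses $H_-<H_+$ extend $h_-$ and $h_+$, and on bounded sets
\begin{equation}\label{eq:mono}
(f_\pm(u)-f_\pm(u'))(u-u')\le-C^{-1}|u-u'|^3,\qquad |H_\pm'(w)|\le C|w\mp\kn|^{-1/2}.
\end{equation}

\subsection{Layer fronts}\label{sec:layer}

On space and time scales of order $\eps$, the variable $w$ is frozen and $u$ obeys a scalar equation
\begin{equation}\label{eq:layer}
U_s=\Delta_yU+g(U).
\end{equation}
We call $g\in C^1$ \emph{bistable} if it has exactly three zeros $z_-<z_0<z_+$, all simple, with $g'(z_\pm)<0$ and $\int_{z_-}^{z_+}g>0$. Then~\eqref{eq:layer} has a front $\Phi(y-c_gs)$, $y\in\R$, with $\Phi'<0$, $\Phi(\mp\infty)=z_\pm$ and $c_g>0$. For $g=f-w$ with $-\kn<w<0$, the speed is
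\[
c(w):=\sqrt{3/2}\,|h_0(w)|<2 .
\]
This function is even on $[-\kn,\kn]$ and increasing in $|w|$. By the symmetry $(u,w)\mapsto(-u,-w)$, it is also the speed at which $h_-$ invades $h_+$ when $0<w<\kn$. We use four classical facts about bistable $g$.
\begin{enumerate}[(F1)]
\item Given $M>0$ and $\lambda\in(z_0,z_+)$, let $R$ be large. A solution with $|U(\cdot,0)|\le M$, and $U(\cdot,0)\ge\lambda$ on $B_R$, tends to $z_+$ as $s\to\infty$, uniformly on $|y|\le cs$ for every $c<c_g$~\cite{AW}. (Data outside $[z_-,z_+]$ are reduced to that range by perturbing $g$ slightly and waiting a finite time.)
\item In one dimension, a solution with data in $[z_-,z_+]$ satisfying $\liminf_{y\to-\infty}U>z_0>\limsup_{y\to\infty}U$ converges uniformly to a translate of the front~\cite{FM}.
\item An entire solution that lies between two translates of the front is itself a translate of the front~\cite[Theorem 3.1]{BH}.
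\item On bounded uniformly continuous functions, $\partial_y^2+c_g\partial_y+g'(\Phi)$ has the simple eigenvalue $0$, and the real part of the remaining spectrum is bounded above by a negative number~\cite[\S5.4]{He}. Hence every bounded entire solution of the linearization about a front $U$ is a multiple of $U_s$.
\end{enumerate}
The first fact allows us to move an excited ball along a segment.

\begin{Lemma}\label{lem:move}
Let $g,M,\lambda$ be as in {\rm(F1)} and $0\le c<c_g$. For each large $R$ there is $\Lambda$ with the following property. Let $t'-t\ge\Lambda\eps$ and $|x'-x|\le c(t'-t)$. Suppose that $|u|\le M$, and that $\eps u_t\ge\eps^2\Delta u+g(u)$ within distance $\Lambda\eps$ of the segment from $(x,t)$ to $(x',t')$. If $u(\cdot,t)\ge\lambda$ on $B_{\eps R}(x)$, then $u(\cdot,t')\ge\lambda$ on $B_{\eps R}(x')$.
\end{Lemma}
\begin{proof}
By (F1) there is $\tau$ such that the solution of~\eqref{eq:layer} with data $\lambda$ on $B_R$ and $-M$ elsewhere exceeds $\lambda$ on $\overline B_{R+cs}$ for $\tau\le s\le2\tau$. The same holds for the solution on a sufficiently large ball with boundary value $-M$. Divide the segment into steps of duration between $\tau\eps$ and $2\tau\eps$, and compare on each step.
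\end{proof}

The next lemma says that whatever invades the lower state must contain fully excited regions. By comparison with spatially constant solutions, a bounded entire solution of any layer equation below takes values between the smallest and the largest zero of $g$.

\begin{Lemma}\label{lem:ign}
Let $g(u)=f(u)-2\chi(1+u)_+-w_0$ with $\chi\in[0,1]$ and $w_0\in[-\kn,0)$. Let $h=h_-(w_0)$ and $h_1$ be the smallest and largest zeros of $g$. Let $U$ be a bounded entire solution of~\eqref{eq:layer} which is one-dimensional, or radial about some point in dimension $n\le3$. Assume one of the following.
\begin{enumerate}[(i)]
\item For some $\vartheta>h$ and $c_1>0$, we have $g<0$ on $(h,\vartheta]$, $U\le\vartheta$ in $\{|y|\le-c_1s\}$, and $U(0,0)=\vartheta$.
\item $w_0=-\kn$, $\chi=0$ and $U\not\equiv h$.
\end{enumerate}
Then $\int_h^{h_1}g>0$, and a sequence of translates of $U$ converges locally uniformly to $h_1$.
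\end{Lemma}
The proof is given in Appendix~\ref{app}.

\subsection{Slow flow}\label{sec:slow}

At a point where the current has the value $J\in[0,I_0]$, the reduced flows on the two branches are
\[
W'=\Gamma_\pm(W,J):=H_\pm(W)+a-\gamma(W+J).
\]
By~\eqref{eq:par} and~\eqref{eq:I}, their values at the folds satisfy
\begin{equation}\label{eq:folds}
\Gamma_-(-\kn,J)=\gamma(\IH-J),\qquad \Gamma_+(\kn,J)>2-2\gamma>0 .
\end{equation}

\begin{Lemma}\label{lem:slow}
For $D,Q>0$ there is a unique $(D+Q)$-periodic function $W(t;D,Q,J)$ that follows $\Gamma_+$ on $[0,D]$ and $\Gamma_-$ on $[D,D+Q]$. It is locally Lipschitz in all arguments, monotone on each of these intervals, and $|W'|\le C_0$ with $C_0$ independent of $D,Q,J$. Denote its minimum $W(0)$ by $\alpha(D,Q,J)$ and its maximum $W(D)$ by $\beta(D,Q,J)$. Then the following hold.
\begin{enumerate}[(i)]
\item $W$ is strictly decreasing in $J$, and $W+J$ is nondecreasing in $J$.
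\item $\alpha(D,Q,I_0)<-\kn$ for large $Q$, uniformly in $D$, and $\beta(D,Q,0)>\kn$ for large $D$, uniformly in $Q$.
\item The functions $\alpha_T(D):=\alpha(D,T-D,0)$ and $\beta_T(D):=\beta(D,T-D,0)$ are strictly increasing, and $\alpha_T\ge\wre$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $H_\pm$ are decreasing, both forward flows contract at rate at least $\gamma$. Both preserve the interval between the zero of $\Gamma_-$ and the zero of $\Gamma_+$. This gives the first assertions. Part (i) follows by comparison, because $\Gamma_\pm(W,J)$ is strictly decreasing in $J$ and $\Gamma_\pm(V-J,J)$ is increasing in $J$. Part (ii) follows from~\eqref{eq:folds}. For $J=0$ the zero of $\Gamma_-$ is $\wre$. Neither flow then has its zero at its fold, so both are strictly order preserving. Increasing $D$ at fixed $T$ replaces $\Gamma_-$ by the larger field $\Gamma_+$ on an interval, which gives (iii).
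\end{proof}

Since $w$ does not diffuse, it could carry structure on the scale $\eps$. The following lemma will exclude this.

\begin{Lemma}\label{lem:wiener}
Let $\kappa(t)>0$ be $T$-periodic with $1/\kappa\in L^1(0,T)$. The only bounded continuous $T$-periodic solution of $q_t=-\gamma q-(\kappa(t)-\Delta_y)^{-1}q$ on $\R^n\times\R$ is $q=0$.
\end{Lemma}
\begin{proof}
The operator $(\kappa-\Delta)^{-1}$ is convolution with a kernel of $L^1$ norm $1/\kappa$ and positive Fourier transform. Hence the period map is $e^{-\gamma T-K}$, where $K\in L^1$, $\widehat K\ge0$, and the exponential is taken in the convolution algebra $L^1$ with a unit adjoined. The Fourier transform of $1-e^{-\gamma T-K}$ is at least $1-e^{-\gamma T}$, so this element is invertible by Wiener's lemma.
\end{proof}

\subsection{Singular target patterns}\label{sec:sing}

A singular pattern is described by a period $T$ and by the arrival times $\phi(r)<\psi(r)<\phi(r)+T$ of a front and a back. Modulo $T$, we call $\phi\le t<\psi$ the \emph{excited phase} and $\psi\le t<\phi+T$ the \emph{quiescent phase}. We set
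\begin{equation}\label{eq:W}
\begin{gathered}
D(r)=\psi(r)-\phi(r),\qquad W(x,t)=W\big(t-\phi(r);D(r),T-D(r),I(r)\big),\\
\alpha(r)=W(r,\phi(r)),\qquad\beta(r)=W(r,\psi(r)),\qquad
\delta(x,t)=\operatorname{dist}\big(t,\{\phi(r),\psi(r)\}+T\mathbb Z\big).
\end{gathered}
\end{equation}
Finally, $H(x,t)$ denotes $H_+(W(x,t))$ in the excited phase and $H_-(W(x,t))$ in the quiescent phase.

The following formal picture guides the proof. For small $\ell$ the whole pacemaker switches almost at once. The front is born where the current is largest, and the back where it vanishes. This suggests that the durations of the two phases satisfy
\begin{equation}\label{eq:knees}
\alpha(D,Q,I_0)\approx-\kn,\qquad\beta(D,Q,0)\approx\kn .
\end{equation}
Since $I_0<\kn$, Lemma~\ref{lem:slow}(i) then gives $\alpha<0<\beta$ throughout the pacemaker, so both layers can cross it. Outside, they travel with speeds $c(\alpha)$ and $c(\beta)$, so that
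\begin{equation}\label{eq:Dode}
D'=\frac1{c(\beta_T(D))}-\frac1{c(\alpha_T(D))}.
\end{equation}
Where $\alpha_T<0<\beta_T\le\kn$, the right-hand side has the sign of $-(\alpha_T+\beta_T)$. Thus $D$ is attracted to the value $D_*$ at which $\beta_T=-\alpha_T=w_*$. Here $w_*=w_*(T)\in(0,|\wre|)$ is the unique solution of
\begin{equation}\label{eq:disp}
T=\int_{-w_*}^{w_*}\Big(\frac1{\Gamma_+(w,0)}-\frac1{\Gamma_-(w,0)}\Big)\,dw .
\end{equation}

\subsection{Main results}\label{sec:main}

\begin{Theorem}[Target pattern]\label{thm:ex}
Let $n\in\{1,2,3\}$, let $a,\gamma$ satisfy~\eqref{eq:par}, and let $I_0\in(\IH,\kn)$. There exist $\ell,C>0$ such that, for each current~\eqref{eq:I} and all sufficiently small $\eps>0$, system~\eqref{eq:fhn} has a bounded classical solution $(u,v)$ on $\R^n\times\R$ that is radial in $x$ and periodic in $t$ with period $T\le C$. There are Lipschitz functions $\phi,\psi$ on $[0,\infty)$ for which the following hold.
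\begin{enumerate}[(i)]
\item $C^{-1}\le\psi-\phi\le T-C^{-1}$ for all $r$, and $\frac12\le\phi',\psi'\le C$ for $r\ge2\ell$.
\item For every $x\in\R^n$,
\begin{align*}
u(x,t)&\ge1&&\text{if }\ \phi(r)+\eps^{1/4}\le t\le\psi(r)-\eps^{1/4},\\
u(x,t)&\le-1&&\text{if }\ \psi(r)+\eps^{1/4}\le t\le\phi(r)+T-\eps^{1/4}.
\end{align*}
\item As $\eps\to0$, we have $v-I-W\to0$ uniformly, and $u-H\to0$ uniformly on $\{\delta\ge\Lambda_\eps\eps\}$ whenever $\Lambda_\eps\to\infty$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Emitted wave train]\label{thm:far}
For sufficiently small $\eps$, the solution constructed in Theorem~\ref{thm:ex} has the following property. There are a speed $c_\eps>0$, a constant $K_\eps$, and a wave train $(u_\infty,v_\infty)(t-x/c_\eps)$ of the one-dimensional system with $I=0$, whose profile has minimal period $T$, such that uniformly in $t$ as $r\to\infty$,
\[
(u,v)(x,t)=(u_\infty,v_\infty)\Big(t-\frac r{c_\eps}-(n-1)K_\eps\log r\Big)+\mathcal O(r^{-1}).
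\]
For $n=1$ the error decays exponentially. Moreover, $c_\eps-c(w_*(T))\to0$ as $\eps\to0$, with $w_*$ given by~\eqref{eq:disp}.
\end{Theorem}

\section{Existence of target patterns for $0<\eps\ll1$}\label{sec:ex}

In \S\ref{sec:aux} we solve an auxiliary problem, and in \S\ref{sec:blow} we study its solutions on the scale $\eps$. We locate the layers near the pacemaker in \S\ref{sec:core} and in the exterior in \S\ref{sec:out}. In \S\ref{sec:remove} we show that we have in fact solved~\eqref{eq:uw}.

\subsection{An auxiliary problem with feedback}\label{sec:aux}

We fix
\[
\sigma=\tfrac14(\kn-I_0),\qquad S=2/c(\sigma)>1,\qquad d=\sigma/C_0,\qquad I_1=\tfrac12(\IH+I_0),\qquad\eta=\eps^{1/4}.
\]
By Lemma~\ref{lem:slow} we can choose $d_1>d$ and $0<b<\frac14\min\{\sigma,\kn+\wre\}$ such that, for all $D,Q\in[d,d_1]$,
\begin{equation}\label{eq:b}
\alpha(D,d_1,I_0)\le-\kn-4b,\qquad\beta(d_1,Q,0)\ge\kn+4b,\qquad\alpha(D,Q,I_1)\ge\alpha(D,Q,I_0)+4b .
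\end{equation}
A triple $(T,\phi,\psi)$ is \emph{admissible} if $\phi,\psi$ are $S$-Lipschitz, $\phi(0)=0$, the numbers $D_0:=\psi(0)$ and $Q_0:=T-D_0$ lie in $[d,d_1]$, and $d/2\le D(r)\le T-d/2$. For such triples, $W(x,t)$ is Lipschitz with a uniform constant. Since $|D(r)-D_0|\le2Sr$, we can fix $\ell$, independently of the profile $I$, such that every admissible triple satisfies, for $r\le2\ell$,
\begin{equation}\label{eq:ell}
\tfrac d2<D(r)<T-\tfrac d2,\qquad|\alpha(r)-\alpha(D_0,Q_0,I(r))|\le b,\qquad|\beta(r)-\beta(D_0,Q_0,I(r))|\le b .
\end{equation}

Let $\chi_+$ equal $\med(0,\delta/\eta-1,1)$ in the excited phase and $0$ in the quiescent phase. Define $\chi_-$ with the phases exchanged, and put
\[
F(x,t,u)=f(u)+2\chi_+(x,t)(1-u)_+-2\chi_-(x,t)(1+u)_+ .
\]
Thus $F=f$ where $\delta\le\eta$, and $F=f_\pm$ where $\delta\ge2\eta$. For $j=1,2$, let $m_j(r)=-S$ for $r<j\ell$ and $m_j(r)=\frac12$ for $r\ge j\ell$. The auxiliary problem asks for an admissible triple and radial $T$-periodic functions $u,w$ with
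\begin{gather}
\eps u_t=\eps^2\Delta u+F(x,t,u)-w,\qquad w_t=u+a-\gamma(w+I),\label{eq:aux}\\
Q_0=\med(d,Q_0-u(0,0),d_1),\qquad D_0=\med(d,D_0+u(0,D_0),d_1),\label{eq:fbT}\\
\phi(r)=\int_0^r\med\big(m_1(\rho),-2Su(\rho,\phi(\rho)),S\big)\,d\rho,\label{eq:fbphi}\\
\psi(r)=\med\Big(\phi(r)+\tfrac d2,\ D_0+\int_0^r\med\big(m_2(\rho),2Su(\rho,\psi(\rho)),S\big)\,d\rho,\ \phi(r)+T-\tfrac d2\Big).\label{eq:fbpsi}
\end{gather}
For instance,~\eqref{eq:fbphi} delays the guessed front where the medium is not yet excited, and advances it where the medium is already excited. Every solution has $\phi'\ge\frac12$ for $r\ge\ell$ and $\psi'\ge\frac12$ for $r\ge2\ell$.

\begin{Lemma}\label{lem:schauder}
Problem~\eqref{eq:aux}--\eqref{eq:fbpsi} has a solution with $|u|\le M$, where $M$ is independent of $\eps$.
\end{Lemma}
\begin{proof}
Choose $M\ge2$ with $-f(M)\ge(M+a)/\gamma+I_0$, and $L>0$ such that $F+Lu$ is increasing in $u\in[-M,M]$. Consider admissible triples together with continuous radial functions $u(x,T\tau)$ that are $1$-periodic in $\tau$ and bounded by $M$. They form a closed convex set in the topology of locally uniform convergence.

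Given an element of this set, let $w$ be the periodic solution of the second equation in~\eqref{eq:aux}. Define a new $u$ as the bounded periodic solution of
\[
(\eps\partial_t-\eps^2\Delta+L)u_{\rm new}=F(x,t,u)+Lu-w,
\]
regarded as a function of $(x,t/T)$. The right-hand side is bounded by $LM$, so $|u_{\rm new}|\le M$. Define new $Q_0,D_0,T,\phi,\psi$, in this order, by the right-hand sides of~\eqref{eq:fbT}--\eqref{eq:fbpsi}. In~\eqref{eq:fbpsi} we use the old data under the integral and the new $\phi,D_0,T$ elsewhere. The new triple is admissible. This map is continuous, and its image is relatively compact by parabolic estimates. The Schauder--Tychonoff theorem provides a fixed point.
\end{proof}

For the rest of this section, $\eps$ runs through an arbitrary sequence tending to zero, and we fix a solution for each $\eps$. Points and radii may depend on $\eps$, and we pass to subsequences without comment. It suffices to prove the conclusions of Theorem~\ref{thm:ex} along a subsequence. The map $(u,w)\mapsto(-u,-w)$ preserves the form of the first equation in~\eqref{eq:aux} and exchanges $(\phi,\alpha,Q_0)$ with $(\psi,-\beta,D_0)$. Arguments that use only this equation and the feedback are therefore written out for the front alone.

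\subsection{Blow-up limits}\label{sec:blow}

Parabolic estimates give $\eps|\nabla u|\le C$, and hence $\eps|\nabla w|+|w_t|\le C$. Therefore $u(x+\eps y,t+\eps s)$ is bounded in $C^{2+\theta,1+\theta/2}$ as a function of $(y,s)$, for $0<\theta<1$.

\begin{Lemma}\label{lem:shadow}
We have $w-W\to0$ uniformly.
\end{Lemma}
\begin{proof}
Fix $x$, and let $p(y,t)=u(x+\eps y,t)-H(x,t)$ and $q(y,t)=w(x+\eps y,t)-W(x,t)$. Then $q_t=p-\gamma q+\mathcal O(\eps|y|)$. Let $\zeta(y)=\zeta_0(y/R)^3$, where $\zeta_0$ is a smooth cutoff equal to $1$ on $B_1$ and $R\ge1$ is fixed. Integration over a period gives $\gamma\iint\zeta^2q^2=\iint\zeta^2pq+o(1)$.

The times with $\delta(x,t)<3\eta$ contribute $o(1)$ to the right-hand side. On the two remaining intervals, $q=-\eps u_t+\Delta_yp+f_\pm(u)-f_\pm(H)$. There $H(x,\cdot)$ is monotone, so $\int pu_t\,dt=[p^2/2]+\int p\,dH$ is bounded. Using $\int\zeta^2p\Delta p\le\int|\nabla\zeta|^2p^2$, \eqref{eq:mono} and Young's inequality, we find
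\[
\gamma\iint\zeta^2q^2\le\iint\big(|\nabla\zeta|^2p^2-C^{-1}\zeta^2|p|^3\big)+o(1)\le CR^{n-6}+o(1).
\]
Since $q$ is uniformly Lipschitz in $(y,t)$ and $R$ is arbitrary, $q(0,\cdot)\to0$ uniformly.
\end{proof}

The \emph{blow-up} at $(x,t)$ is the limit $U(y,s)$ of $u(x+\eps y,t+\eps s)$. By Lemma~\ref{lem:shadow} and $\eps\ll\eta$, it is a bounded entire solution of~\eqref{eq:layer} with $g=F-w_0$, where $\chi_\pm$ and $w_0=\lim W(x,t)$ are now constants. It is one-dimensional if $|x|/\eps\to\infty$, and radial about some point otherwise. When $y$ is written as a scalar, it is the outward coordinate along the ray through $x$. If $g$ has only one zero, then $U$ equals that zero. In particular,
\begin{equation}\label{eq:forced}
u-H\to0\quad\text{uniformly on }\{\delta\ge2\eta\}.
\end{equation}

The next proposition shows that $u$ cannot linger near an unstable state before the front arrives. Its proof rests on the slow propagation of intermediate values, an idea also used by Zlato\v s~\cite{Zl} to bound the width of fronts.

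\begin{Proposition}\label{prop:trigger}
Let $\phi(x)-2\eta\le t\le\phi(x)+o(\eta)$ and $\alpha(x)\to w_0\in[-\kn,-2\sigma]$. Suppose that the blow-up at $(x,t)$ is not the constant $h_-(w_0)$, and let $0<c<c(w_0)$. Then the blow-up at $(x',t')$ is the constant $h_+(w_0)$ whenever
\[
|x'-x|=o(\eta),\qquad\phi(x)-o(\eta)\le t'\le\phi(x)+2\eta,\qquad\eps^{-1}\big(t'-t-|x'-x|/c\big)\to\infty .
\]
\end{Proposition}
\begin{proof}
Put $h=h_-(w_0)$, $c_1=\frac1{20}\min\{c,1/S\}$, and
\[
\mathcal C=\{(\tilde x,\tilde t):\ |\tilde x-x|\le c_1(t-\tilde t),\ \ \phi(x)-3\eta\le\tilde t\le t\}.
\]
In this cone $|\phi(\tilde x)-\phi(x)|\le\eta/5$ and $\chi_+=0$. Also $\chi_-\ge\chi_-(x,t)$ there, because $Sc_1<1$.

We first find a point $(\hat x,\hat t)\in\mathcal C$ whose blow-up satisfies the hypotheses of Lemma~\ref{lem:ign}. If $w_0=-\kn$ and $\chi_-(x,t)\to0$, take $(x,t)$ itself. Otherwise the limiting nonlinearity at $(x,t)$ is negative on some interval $(h,\vartheta]$, and so is the limiting nonlinearity at any point of $\mathcal C$. An entire solution with values in $[h,\vartheta]$ equals $h$. After shifting $(x,t)$ by $\mathcal O(\eps)$, we may therefore assume $u(x,t)>\vartheta$. By~\eqref{eq:forced}, $u<\vartheta$ in the part of $\mathcal C$ where $\tilde t\le\phi(x)-\frac52\eta$. An earliest point of $\mathcal C$ at which $u=\vartheta$ then satisfies hypothesis (i).

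Let $g\le f-w_0$ be the limiting nonlinearity at $(\hat x,\hat t)$. By Lemma~\ref{lem:ign}, there is $\lambda>-1$ with $g(\lambda)>0$. Moreover, for each $R$ we have $u\ge\lambda$ on a ball of radius $\eps R$ located within $\mathcal O(\eps)$ of $(\hat x,\hat t)$ in space and time.

Suppose that $\hat t<\phi(x)-\eta/2$. We then hold this ball in place until time $\phi(x)-\eta/3$, using Lemma~\ref{lem:move} with speed $0$ and a bistable function slightly below $g$. This is possible because $\chi_-$ is nonincreasing in time there.

In either case, the segment from the ball to $(x',t')$ now lies in the interior of $\{\chi_-=0\}$ and has speed at most $c$. This remains true if its endpoints are shifted by $\mathcal O(\eps)$. We apply Lemma~\ref{lem:move} with $f-w_0-\theta$ for small $\theta>0$, and find that the blow-up at $(x',t')$ is at least $\lambda$ on $B_R$ at all times. By (F1) it is at least $h_+(w_0+\theta)$ everywhere, and so it equals $h_+(w_0)$.
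\end{proof}

Let $U$ be a blow-up at $(x,\phi(x))$ with $w_0\in[-\kn,-2\sigma]$, and write $h_\pm=h_\pm(w_0)$. Taking $c=c(\sigma)=2/S$, we see that for every $\theta>0$ there is $\Lambda$ such that
\begin{equation}\label{eq:cone}
U(y,s)\ge h_-+\theta\quad\text{and}\quad s'-s\ge\Lambda+\tfrac S2|y'-y|\qquad\Longrightarrow\qquad U(y',s')\ge h_+-\theta .
\end{equation}
Indeed, a diagonal sequence of counterexamples would contradict the proposition.

We say that $\phi$ is \emph{sharp} on a set of radii if no blow-up at points $(r,\phi(r))$, with $r$ in that set, is constant. We use the same term for $\psi$. If $\phi$ is sharp and $\alpha\le-2\sigma$ on a set of radii, then on that set
\begin{equation}\label{eq:sharp}
\alpha\ge-\kn-o(1),\qquad u-H\to0\ \text{ when }\ \eps\ll|t-\phi(r)|\le2\eta .
\end{equation}
The first assertion holds because $f-w_0$ has only one zero when $w_0<-\kn$. For $t>\phi(r)$ the second is Proposition~\ref{prop:trigger}. If it failed for some $t<\phi(r)$, the same proposition would make the blow-up at $(r,\phi(r))$ constant.

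\subsection{The pacemaker region}\label{sec:core}

We shall use the following form of the maximum principle.
\begin{equation}\label{eq:mp}
\text{Where $\chi_+=0$ and $w>-\kn$, $u$ cannot first reach the value $-1$ at an interior point.}
\end{equation}
At such a point we would have $u_t\ge0$, $\Delta u\le0$ and $F-w=-\kn-w<0$.

\begin{Lemma}\label{lem:core}
The function $\phi$ is sharp on $[0,\ell]$, and $\psi$ is sharp on $[0,2\ell]$. For small $\eps$, we have $\alpha\le-3\sigma$ and $\beta\ge3\sigma$ on $[0,2\ell]$, and $\beta\ge|\wre|+b$ on $[\ell,2\ell]$. Moreover, $\alpha(r)\ge-\kn+b$ whenever $I(r)\le I_1$.
\end{Lemma}
\begin{proof}
Write $z(r)=u(r,\phi(r))$.

\emph{Step 1: the folds are reached.} We claim that
\begin{equation}\label{eq:reach}
\alpha(D_0,Q_0,I_0)\le-\kn+2b,\qquad\beta(D_0,Q_0,0)\ge\kn-2b .
\end{equation}
Suppose that the first inequality fails. Then $\alpha\ge-\kn+b$ on $[0,2\ell]$ by~\eqref{eq:ell}. Also $Q_0<d_1$ by~\eqref{eq:b}, so $z(0)\ge0$ by~\eqref{eq:fbT}. The global minimum of $\phi$ is attained at some $r_0\in[0,\ell]$. If $r_0>0$, the left derivative of $\phi$ at $r_0$ is nonpositive. Thus $z(r_0)\ge0$ in either case.

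On the other hand, the region $\{\phi(r)-2\eta\le t\le\phi(r_0)\}$ is contained in $\{r\le\ell+4\eta\}$. In it $\chi_+=0$ and $w>-\kn$, and on its boundary $t=\phi(r)-2\eta$ we have $u<-1$ by~\eqref{eq:forced}. Now~\eqref{eq:mp} gives $z(r_0)<-1$, a contradiction. The second inequality is proved in the same way, with $2\ell$ in place of $\ell$.

By~\eqref{eq:reach}, \eqref{eq:ell} and Lemma~\ref{lem:slow}(i), we have $\alpha\le-\kn+I_0+3b\le-3\sigma$ and likewise $\beta\ge3\sigma$ on $[0,2\ell]$. On $[\ell,2\ell]$ we have $\beta\ge\kn-3b\ge|\wre|+b$. Since $\beta(0)-\alpha(0)\le C_0\min\{D_0,Q_0\}$, both $D_0$ and $Q_0$ exceed $d$. By~\eqref{eq:fbT}, $z(0)\le0$ and $u(0,D_0)\ge0$.

\emph{Step 2: the front is not early.} Every interval in $[0,\ell]$ on which $z\ge\frac12$ has length $\mathcal O(\eps)$. Otherwise take a maximal such interval and blow up at its left endpoint, where $z=\frac12$. Since $\phi'=-S$ on the interval, $U(0,0)=\frac12$ and $U(y,-Sy)\ge\frac12$ for all $y\ge0$. The first relation excludes $w_0<-\kn$, and then the two together contradict~\eqref{eq:cone}.

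It follows that $\alpha\ge-\kn-o(1)$ on $[0,\ell]$, because $z>1$ near any radius at which $\lim\alpha<-\kn$. Evaluating at a maximum point of $I$ gives
\begin{equation}\label{eq:noover}
\alpha(D_0,Q_0,I_0)\ge-\kn-2b .
\end{equation}
By~\eqref{eq:b} we have $Q_0<d_1$, and hence $z(0)=0$. The last assertion of the lemma follows from~\eqref{eq:b}, \eqref{eq:ell} and~\eqref{eq:noover} for $r\le\ell$, and from $\alpha\ge\wre$ for $r\ge\ell$.

\emph{Step 3: the front is not late.} Every interval in $[0,\ell]$ on which $z\le-\frac12$ also has length $\mathcal O(\eps)$. Otherwise we obtain a blow-up with $U(0,0)=-\frac12$ and $U(y,Sy)\le-\frac12$ for all $y\ge0$, again contradicting~\eqref{eq:cone}.

Consequently every blow-up at $(r,\phi(r))$ with $r\le\ell$ takes a value in $[-\frac12,\frac12]$. By~\eqref{eq:cone} it is not constant. Steps 2 and 3 apply to $\psi$ on $[0,2\ell]$, with the radius $\ell$ in place of a maximum point of $I$.
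\end{proof}

\subsection{The excitable region}\label{sec:out}

\begin{Lemma}\label{lem:out}
Suppose that $\alpha\le-2\sigma$ on $[\ell,R_\eps]$, where $R_\eps\le\infty$. Then $\phi$ is sharp on this interval. If also $(r-\ell)/\eps\to\infty$, the blow-up at $(r,\phi(r))$ is an outward traveling front. Uniformly for $r,r'\in[\ell,R_\eps]$ with $r'-r$ bounded,
\begin{equation}\label{eq:speed}
\phi(r')-\phi(r)=\int_r^{r'}\frac{d\rho}{c(\alpha(\rho))}+o(1).
\end{equation}
The corresponding statements hold for $\psi$ on $[2\ell,R_\eps]$, provided that on this interval $d/2<D<T-d/2$ and $\beta$ stays in a fixed compact subset of $[2\sigma,\kn)$.
\end{Lemma}
\begin{proof}
Recall that $\alpha\ge\wre>-\kn$ for $r\ge\ell$. Let $U$ be a nonconstant blow-up at $(r,\phi(r))$ with $r\in[\ell,R_\eps]$. By~\eqref{eq:cone}, $U(y,s)\to h_\pm$ as $s\to\pm\infty$. Let $\tau(y)$ be the first time at which $U(y,\cdot)=-1$. We claim that
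\begin{equation}\label{eq:quad}
U\le-1\quad\text{on }[y,\infty)\times(-\infty,\tau(y)]
\end{equation}
for $y\ge0$, and for all $y$ if $(r-\ell)/\eps\to\infty$.

To see this, fix $s<\tau(y)$, and put $r_1=r+\eps y$ and $t_1=\phi(r)+\eps s$. We have $u(r_1,t)<-1$ for $\phi(r_1)-2\eta\le t\le t_1$, since otherwise Proposition~\ref{prop:trigger} would give $U\equiv h_+$. As $\phi'\ge\frac12$, the region $\{\rho\ge r_1,\ \phi(\rho)-2\eta\le t\le t_1\}$ has radial width $\mathcal O(\eta)$. By~\eqref{eq:forced} and~\eqref{eq:mp}, $u<-1$ in this region. This proves~\eqref{eq:quad}.

Intervals on which $z=u(r,\phi(r))\le-\frac12$ have length $\mathcal O(\eps)$, as in Step 3 above. Suppose that a maximal interval in $[\ell,R_\eps]$ on which $z\ge\frac12$ has length $\gg\eps$. At its left endpoint either $z=\frac12$ or $r=\ell$, so the blow-up there is nonconstant. On the interval $\phi'=\frac12$, so $U(y,y/2)\ge\frac12$ for $y\ge0$. But~\eqref{eq:quad}, (F2) and $c(w_0)<2$ give $U(y,y/2)\to h_-$. This contradiction proves sharpness.

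Now let $(r-\ell)/\eps\to\infty$. By~\eqref{eq:quad} and the maximum principle, $\tau$ is nondecreasing. Also $\tau(y)\to-\infty$ as $y\to-\infty$, since otherwise $U\le-1$ on the whole line at some time. By~\eqref{eq:quad} and~\eqref{eq:cone},
\[
U(\cdot,\tau(y))\le-1\ \text{ on }[y,\infty),\qquad U(\cdot,\tau(y)+\Lambda)\ge1\ \text{ on }(-\infty,y].
\]
Compare $U$ with the two solutions with the corresponding step data, and let $y\to-\infty$. With $c=c(w_0)$ and $\xi(y)=y-c\tau(y)$, (F2) yields, for fixed $(y',s)$,
\[
\Phi(y'-cs-\xi(y)+C)-o(1)\le U(y',s)\le\Phi(y'-cs-\xi(y)-C)+o(1).
\]
Since $h_-<U<h_+$, the function $\xi$ stays bounded as $y\to-\infty$. By (F3), $U$ is a translate of the front.

The set of these blow-ups is compact and contains no constant, so the translations are bounded. Hence, for each fixed $L$ and small $\eps$,
\[
|\phi(r+L\eps)-\phi(r)-L\eps/c(\alpha(r))|\le C\eps\qquad\text{for }r,\ r+L\eps\in[\ell+\eta,R_\eps],
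\]
with $C$ independent of $L$. Summing and letting $L\to\infty$ gives~\eqref{eq:speed}.
\end{proof}

\begin{Proposition}\label{prop:global}
For small $\eps$ we have $\alpha\le-2\sigma$ and $\beta\ge2\sigma$ on $[0,\infty)$, and both $\phi$ and $\psi$ are sharp there. Lemma~\ref{lem:out} applies to both with $R_\eps=\infty$. If $r\to\infty$ as $\eps\to0$, then $D(r)\to D_*$.
\end{Proposition}
\begin{proof}
Here $\alpha_T,\beta_T,D_*$ refer to the limiting period. By~\eqref{eq:speed}, $\phi(2\ell)-\phi(\ell)\ge\ell/c(\wre)-o(1)$. Put $\bar c=c(|\wre|+b/2)$. For $r$ and $r+\eta^2$ in $[\ell,2\ell]$ we have $\psi(r+\eta^2)-\psi(r)\le\eta^2/\bar c$. Otherwise Proposition~\ref{prop:trigger}, applied to the back with $\beta\ge|\wre|+b$, would make the blow-up at $(r+\eta^2,\psi(r+\eta^2))$ constant. Since $\bar c>c(\wre)$, we conclude that $D_1:=\lim D(2\ell)<\lim D(\ell)$.

By~\eqref{eq:sharp} for the back, $\lim\beta(\ell)\le\kn$. With Lemmas~\ref{lem:slow}(iii) and~\ref{lem:core} this gives
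\[
3\sigma\le-\alpha_T(D_1)<\beta_T(D_1)<\kn .
\]
Thus $D_*<D_1$, and $3\sigma\le-\alpha_T\le\beta_T<\kn$ on $[D_*,D_1]$. Choose a compact interval $\mathcal D$ that contains $[D_*,D_1]$ in its interior and on which $\alpha_T<-2\sigma$ and $2\sigma<\beta_T<\kn$. On $\mathcal D$ both phases last longer than $4d$.

Let $R_\eps$ be the first radius beyond $2\ell$ at which $D$ reaches $\partial\mathcal D$. Lemma~\ref{lem:out} applies up to $R_\eps$, so limits of translates of $D|_{[2\ell,R_\eps]}$ solve~\eqref{eq:Dode}. Since $D$ is Lipschitz, $R_\eps-2\ell$ is bounded below. The vector field~\eqref{eq:Dode} points strictly inward at both ends of $\mathcal D$, and therefore $R_\eps=\infty$ for small $\eps$. Finally, translates of $D$ by radii $r\to\infty$ converge to an entire solution of~\eqref{eq:Dode} in $\mathcal D$. The only such solution is $D_*$.
\end{proof}

\subsection{Proof of the existence theorem}\label{sec:remove}

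By~\eqref{eq:forced}, \eqref{eq:sharp} and Proposition~\ref{prop:global},
\begin{equation}\label{eq:all}
|W|\le\kn+o(1)\ \text{ everywhere},\qquad u-H\to0\ \text{ whenever }\ \delta/\eps\to\infty .
\end{equation}
Together with~\eqref{eq:folds} and Lemma~\ref{lem:core}, this shows that the folds are approached transversally:
\begin{equation}\label{eq:trans}
\begin{aligned}
&W_t\ge C^{-1}\ \text{ in the excited phase};\\
&\text{at each $x$, either $\alpha\ge-\kn+b$, or $W_t\le-C^{-1}$ in the quiescent phase.}
\end{aligned}
\end{equation}
To remove the modification of $f$ near the folds, we need to improve Lemma~\ref{lem:shadow}.

\begin{Lemma}\label{lem:fine}
We have $E:=\sup|w-W|=o(\eta)$.
\end{Lemma}
\begin{proof}
Suppose that $E\ge\eta/C$, and recall that $E\to0$. The functions $p=(u-H)/E$ and $q=(w-W)/E$ satisfy
\begin{equation}\label{eq:duh}
q(x,t)=\int_0^\infty e^{-\gamma\tau}p(x,t-\tau)\,d\tau .
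\end{equation}

\emph{Step 1: uniform integrability.} By~\eqref{eq:all}, the integral of $|p(x,\cdot)|$ over the part of a period where $\delta\le3\eta$ tends to zero, uniformly in $x$. Now let $\delta(x_0,t_0)\ge3\eta$ and $W_0=W(x_0,t_0)$. On the cylinder $|x-x_0|\le\eta^2$, $0\le t_0-t\le\eta^2$, we have $F=f_\pm$ and $|w-W_0|\le\frac32E$. The function
\[
\bar u=H_\pm(W_0-2E)+C\big(\eta^{-4}|x-x_0|^2+\eta^{-2}(t_0-t)\big)
\]
is a supersolution there, because $\eps\bar u_t-\eps^2\Delta\bar u=\mathcal O(\eta^2)$ and $f_\pm(\bar u)-w\le-E/2$. For large $C$ it exceeds $M$ on the parabolic boundary. With the analogous subsolution we obtain
\[
H_\pm(W_0+2E)\le u(x_0,t_0)\le H_\pm(W_0-2E).
\]
By~\eqref{eq:mono}, $|p|\le C|W\mp\kn|^{-1/2}$ on $\{\delta\ge3\eta\}$. By~\eqref{eq:trans}, this bound has bounded $L^{3/2}$ norm over a period, uniformly in $x$.

\emph{Step 2: passage to the limit.} Choose $x$ with $\sup_t|q(x,t)|\ge\frac12$, and evaluate all functions at $(x+\eps y,\phi(x)+t)$. Then $W$ converges to a function of $t$ alone. Away from the two switching times, $\kappa(t):=-\lim f'(H)$ is positive, and $1/\kappa\in L^1$ by~\eqref{eq:trans}.

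Fix such a time $t$, and let
\[
P(y,s)=E^{-1}\big(u(x+\eps y,\phi(x)+t+\eps s)-H(x,\phi(x)+t)\big).
\]
On compact sets $P=p+o(1)$, since $\eps\ll E$, and
\[
P_s=\Delta P-(\kappa(t)+o(1))P-q+o(1).
\]
Interior estimates show that $p(\cdot,t)$ is equicontinuous in $y$. By Step 1 and~\eqref{eq:duh}, $q$ converges locally uniformly in $(y,t)$ to a bounded continuous function $q_0\ne0$. Every limit of $P$ is a bounded entire solution of $P_s=\Delta P-\kappa(t)P-q_0(\cdot,t)$, and hence equals $-(\kappa(t)-\Delta)^{-1}q_0(\cdot,t)$. Passing to the limit in~\eqref{eq:duh} contradicts Lemma~\ref{lem:wiener}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
It remains to prove (ii). Indeed, (ii) implies $F(x,t,u)=f(u)$ everywhere, so that $(u,w+I)$ solves~\eqref{eq:fhn}. Part (i) holds by construction, and (iii) is Lemma~\ref{lem:shadow} together with~\eqref{eq:all}. We treat the quiescent phase; the excited phase is symmetric.

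First, $\alpha\ge-\kn-o(\eta)$ uniformly. Suppose instead that $\alpha(x)\le-\kn-\theta\eta$ with $\theta>0$ fixed. Take a cylinder of radius and duration $\eta^2$ at $(x,\phi(x)-\theta'\eta)$, with $\theta'>0$ small. On it $F=f$ and $u\to-1$, so $f(u)\ge-\kn$. By Lemma~\ref{lem:fine}, $w\le-\kn-\theta\eta/2$ there. Thus $\eps u_t-\eps^2\Delta u\ge\theta\eta/2$. Integration against a cutoff function of the cylinder gives $\theta\eta\le C\eps\eta^{-2}=C\eta^2$, which is false.

By~\eqref{eq:trans} and Lemma~\ref{lem:fine}, there is now a fixed $\theta>0$ such that
\begin{equation}\label{eq:margin}
w\ge-\kn+\theta\eta\qquad\text{whenever }\ \eta/2\le\phi(x)-t\le d/4 .
\end{equation}
Suppose that $u(x_0,t_0)>-1$ at a point of the quiescent phase with $\delta\ge\eta$. By~\eqref{eq:all}, $W(x_0,t_0)\to-\kn$. By~\eqref{eq:trans} we may therefore assume that $\eta\le\phi(x_0)-t_0=o(1)$. Put $c_1=1/(4S)$, and consider the region
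\[
0\le t_0-t\le d/8,\qquad|x-x_0|_\infty\le c_1(t_0-t+\eta).
\]
In it $\frac12(t_0-t+\eta)\le\phi(x)-t\le d/4$. Hence~\eqref{eq:margin} holds and $u\le-1+o(1)$ in the region, while $u\le-1-C^{-1}$ on its base. Let
\[
Z=2M\sum_{i=1}^n\sum_\pm\exp\Big(\frac{c_1}{2\eps}\big(\pm(x-x_0)_i-c_1(t_0-t+\eta)\big)\Big),\qquad\eps Z_t-\eps^2\Delta Z=\tfrac14c_1^2Z .
\]
Then $u<-1-\eta+Z$ on the parabolic boundary. At a first interior point of contact we would have $Z=o(1)$, and
\[
\tfrac14c_1^2Z\le F-w\le2(u+1)^2-\theta\eta\le4Z^2+4\eta^2-\theta\eta,
\]
which is impossible. Hence $u(x_0,t_0)\le-1-\eta+Ce^{-c_1^2\eta/(2\eps)}<-1$, a contradiction.
\end{proof}

\begin{Remark}
By~\eqref{eq:reach}, \eqref{eq:noover} and its analogue for the back, $(D_0,Q_0)$ satisfies~\eqref{eq:knees} with errors at most $2b$. The number $b$ can be made arbitrarily small by decreasing $\ell$.
\end{Remark}

\section{Convergence in the far field}\label{sec:far}

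For fixed $\eps$, the solution is smooth for $r\ge2\ell$ and all its derivatives are bounded there, because $w=(\partial_t+\gamma)^{-1}(u+a)$ is as regular as $u$. Let $\Omega_\eps$ be the set of locally uniform limits of $(u,w)(r_j+x,t_j+t)$ with $r_j\to\infty$. Its elements are $T$-periodic solutions of~\eqref{eq:uw} on the line, with $I=0$. We study their linearizations in \S\ref{sec:lin} and prove Theorem~\ref{thm:far} in \S\ref{sec:rate}.

\subsection{The linearized problem}\label{sec:lin}

\begin{Proposition}\label{prop:kernel}
For each sufficiently small $\eps$ there is $\mu>0$ with the following property. If $(u,w)\in\Omega_\eps$, then every $T$-periodic solution of
\begin{equation}\label{eq:lin}
\eps p_t=\eps^2p_{xx}+f'(u)p-q,\qquad q_t=p-\gamma q
\end{equation}
with $p=\mathcal O(e^{\mu|x|})$ is a multiple of $(u_t,w_t)$.
\end{Proposition}
\begin{proof}
Suppose that this fails along a sequence $\eps\to0$, and pass to a subsequence as in \S\ref{sec:ex}. Each element of $\Omega_\eps$ carries limits of the curves $\phi,\psi$, with slopes in $[\frac12,S]$. By a diagonal argument, the conclusions of \S\ref{sec:ex} hold uniformly for these elements and for $x\in\R$. That is, $\psi-\phi\to D_*$ and
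\[
w(x,\phi(x)+t)\to W_*(t):=W(t;D_*,T-D_*,0),
\]
blow-ups on the two curves are outward fronts and backs, and $u-H\to0$ when $\delta/\eps\to\infty$.

Choose $\kappa_0>0$ with $f'(h_\pm(w))\le-2\kappa_0$ for $|w|\le w_*$, and $\nu>0$ with $2\nu+\nu^2S^2\le\kappa_0/2$. The number $\mu$ will be fixed in Step 4 and does not depend on the counterexamples.

\emph{Step 1: normalization.} Subtracting a multiple of $(u_t,w_t)$, we arrange that $p\not\equiv0$ vanishes at one point of the curve $t=\phi(x)$. Let $\omega=1+\eps^{-1}e^{-\nu\delta/\eps}$, so that $\int_0^T\omega\,dt\le C$. If $\xi$ is the position of that point, then $e^{-2\mu|x-\xi|}|p|/\omega$ attains its maximum. After translating and rescaling, we have $\phi(0)=0$ and
\begin{equation}\label{eq:norm}
|p|\le m\omega,\qquad m(x)=e^{2\mu(|x-\xi|-|\xi|)},\qquad|p(0,t_0)|=\omega(0,t_0),\qquad p(\xi,\phi(\xi))=0
\end{equation}
for some $t_0$. In particular $|\eps p|+|q|\le Cm\le Ce^{2\mu|x|}$.

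\emph{Step 2: a solvability condition at each layer.} Let $X=\phi^{-1}$, so that $|X'|\le2$. Let $V=f'(u)$ for $|t-\phi(x)|\le d/8$ and $V=-\kappa_0$ elsewhere, and put $\rho=\cosh(\nu(x-X(t))/\eps)$. For some fixed $L\ge1$ we have $V\le-\kappa_0$ when $|x-X|\ge L\eps$. Moreover, $\eps u_t\ge C^{-1}$ when $|x-X|\le L\eps$, and $\eps u_t\ge-o(1)\rho$ everywhere. Hence
\begin{equation}\label{eq:lyap}
-\eps\rho_t+\eps^2\rho_{xx}+V\rho\le-\tfrac14\kappa_0\rho+C_1\eps u_t .
\end{equation}
Let $p^*\ge0$ solve $-\eps p^*_t=\eps^2p^*_{xx}+Vp^*$ for $t\le1/\eps$, with final data the indicator function of $|x-X(1/\eps)|\le\eps$. Define
\[
\mathcal N(t)=\int p^*\rho\,dx,\qquad\mathcal J(t)=\eps\int p^*u_t\,dx .
\]
Since $(u_t,w_t)$ solves~\eqref{eq:lin}, we have $\mathcal J'=\int p^*(-w_t+(f'(u)-V)u_t)\,dx$. On the support of $f'(u)-V$ the weight $\rho$ is exponentially large in $1/\eps$, so $|\mathcal J'|\le C\mathcal N$. By~\eqref{eq:lyap}, $-\eps\mathcal N'\le-\frac14\kappa_0\mathcal N+C_1\mathcal J$.

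Take $C_2>8C_1/\kappa_0$ so large that $\mathcal N<C_2\mathcal J$ at the final time. At any time with $\mathcal N=C_2\mathcal J$, the last two estimates give $(\mathcal N-C_2\mathcal J)'>0$. Therefore, for all $t\le1/\eps$,
\begin{equation}\label{eq:tight}
\int p^*dx\le\mathcal N\le C_2\mathcal J\le C_2\|\eps u_t\|_\infty\int p^*dx .
\end{equation}
In particular, the probability densities $p^*/\int p^*dx$ are tight on the scale $\eps$ around $X(t)$.

We define the amplitude of the front by $A=\eps\mathcal J^{-1}\int p^*p\,dx$. It satisfies the exact identity
\begin{equation}\label{eq:A}
\frac{dA}{dt}=\frac1{\mathcal J}\int p^*\big[-(q-Aw_t)+(f'(u)-V)(p-Au_t)\big]\,dx .
\end{equation}
By~\eqref{eq:norm} and~\eqref{eq:tight}, $A$ and $dA/dt$ are locally bounded, and the second term contributes $o(1)$. We regard $A$ as a function of $x=X(t)$ and denote its locally uniform limit by $A_0(x)$.

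By (F4), the blow-up of $\eps p$ at $(x,\phi(x))$ is a multiple of $U_s$, where $U$ is the blow-up of $u$. By tightness this multiple is $A_0(x)$. In particular $|A_0|\le C\lim m$. The same construction at the back gives an amplitude $B_0(x)$.

\emph{Step 3: the slow fields.} Fix $x$, and evaluate $q$ at $(x+\eps y,\phi(x)+t)$. Away from $t=0$ and $t=D_*$, the argument of Step 2 of Lemma~\ref{lem:fine} shows that $q$ converges to a bounded periodic solution $q_0$ of the equation in Lemma~\ref{lem:wiener}, with $\kappa=-f'(h_\pm(W_*))$. By~\eqref{eq:norm} and dominated convergence, $q_0$ jumps by $A_0j_1$ at $t=0$ and by $-B_0j_2$ at $t=D_*$. Here $j_1,j_2>0$ are the values of $h_+-h_-$ at the two layers.

The jumps do not depend on $y$. Applying Lemma~\ref{lem:wiener} to $q_0(y+y_0,t)-q_0(y,t)$ shows that $q_0$ does not depend on $y$ either. Thus $q_0'=-(\gamma+1/\kappa)q_0$ between the jumps.

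The function $W_*'$ solves the same equation, with jumps $j_1$ and $-j_2$. Hence $q_0-A_0W_*'$ is periodic and has the single jump $-(B_0-A_0)j_2$ at $D_*$. It has the sign of this jump, and its value at $t=0$ is $-k_1(B_0-A_0)$, where $k_1>0$ depends only on $W_*$.

Across the front, $q$ tends to $q_0(0^-)+A_0(U-h_-)$ and $w_t$ tends to $W_*'(0^-)+U-h_-$. Consequently $q-Aw_t$ tends to the constant $-k_1(B_0-A_0)$ throughout the layer. In the same way, $q-Bw_t$ tends to $k_2(A_0-B_0)$ across the back, with $k_2>0$.

\emph{Step 4: the reduced system.} We insert these limits into~\eqref{eq:A} and into its analogue at the back, where $\mathcal J<0$. Taking weak limits of the coefficients gives
\[
A_0'=g_1(x)(B_0-A_0),\qquad B_0'=g_2(x)(A_0-B_0).
\]
By~\eqref{eq:tight} and $\phi',\psi'\ge\frac12$, the functions $g_1,g_2$ are bounded, and are at least a constant $g_0>0$ that depends only on $k_1,k_2$ and the bound for $\eps u_t$. We fix $\mu=g_0/2$.

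If $B_0-A_0\ne0$, it grows at least like $e^{2g_0|x|}$ as $x\to-\infty$, contrary to~\eqref{eq:norm}. Thus $A_0=B_0$ is constant. If $\xi$ stays bounded, the constant is zero because $p(\xi,\phi(\xi))=0$. Otherwise $\lim m=e^{\pm2\mu x}$, and the constant is again zero. It follows that $q_0=0$. With~\eqref{eq:norm}, this gives $q\to0$ for $x=\mathcal O(\eps)$, uniformly in $t$.

Finally, consider the point $(0,t_0)$ in~\eqref{eq:norm}. If $\delta(0,t_0)/\eps$ is bounded, then $\eps p(0,t_0)\to0$ while $\eps\omega(0,t_0)$ is bounded below, a contradiction. Otherwise $p(\eps y,t_0+\eps s)/\omega(0,t_0)$ converges to an entire solution of $P_s=P_{yy}-\kappa_1P$ with $\kappa_1\ge2\kappa_0$, $|P|\le e^{\nu(S|y|+|s|)}$ and $|P(0,0)|=1$. The heat kernel gives $|P(0,0)|\le2e^{(\nu+\nu^2S^2-\kappa_1)\tau}$ for every $\tau>0$, which is again a contradiction.
\end{proof}

\subsection{Proof of the convergence theorem}\label{sec:rate}

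\begin{proof}[Proof of Theorem~\ref{thm:far}]
We fix $\eps$; constants may now depend on it. For large integers $j$, put
\[
N_j=\min_{\varsigma\in\R}\ \sup\{|u_r+\varsigma u_t|:\ |r-j|\le1,\ t\in\R\},
\]
and let $\varsigma_j$ be a minimizer. Since $\sup_t|u_t(r,t)|\ge2/T$, both sequences are bounded, and
\begin{equation}\label{eq:sig}
|\varsigma_{j+1}-\varsigma_j|\le C(N_j+N_{j+1}).
\end{equation}
Let $\varrho(r)=e^{-\mu r/2}$ if $n=1$, and $\varrho(r)=r^{-2}$ otherwise. We claim that $N_j=\mathcal O(\varrho(j))$.

If not, $\sup_jN_j/(\varrho(j)+\theta)$ tends to infinity as $\theta\downarrow0$. Choose $j=j(\theta)$ at which the quotient is at least half this supremum. Then $j\to\infty$, $\varrho(j)/N_j\to0$, and $N_i\le CN_je^{\mu|i-j|/2}$ for all $i$. By~\eqref{eq:sig}, the pair
\[
(p,q)=N_j^{-1}(\partial_r+\varsigma_j\partial_t)(u,w)
\]
is bounded by $Ce^{\mu|r-j|/2}$. It solves~\eqref{eq:lin} with the additional terms $\eps^2(n-1)\big(r^{-1}p_r-r^{-2}u_r/N_j\big)$. Its translates by $j$ therefore converge to a solution of~\eqref{eq:lin} about an element of $\Omega_\eps$. On $|x|\le1$, the first component of this solution has distance $1$ from the multiples of $u_t$. This contradicts Proposition~\ref{prop:kernel} and proves the claim.

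Let $\varsigma(r)$ interpolate the $\varsigma_j$ linearly, let $\Theta$ be a primitive of $\varsigma$, and put $(\tilde u,\tilde w)(r,t)=(u,w)(r,t+\Theta(r))$. Then $\varsigma'$, $\tilde u_r$ and $\tilde w_r$ are $\mathcal O(\varrho)$. Hence $\varsigma\to\varsigma_\infty$ and $(\tilde u,\tilde w)\to(u_\infty,v_\infty)$, with errors $\mathcal O(\int_r^\infty\varrho)$. The function $(u_\infty,v_\infty)(t-\varsigma_\infty x)$ belongs to $\Omega_\eps$, so it is a wave train. Its minimal period is $T$ by Theorem~\ref{thm:ex}(ii).

If $u_\infty(t_1)\ge1$, then $u(r,\Theta(r)+t_1)>0$ for all large $r$. By Theorem~\ref{thm:ex}(ii) and continuity, $\Theta-\phi$ is bounded. Thus $1/c_\eps:=\varsigma_\infty=\lim_{r\to\infty}\phi(r)/r\ge\frac12$. The limit of $c_\eps$ follows from~\eqref{eq:speed} and Proposition~\ref{prop:global}. For $n=1$, $\Theta(r)-\varsigma_\infty r$ converges exponentially, and the proof is complete after translating the profile.

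Let $n\ge2$. By Schauder estimates, the first derivatives of $u_r+\varsigma_ju_t$ are $\mathcal O(j^{-2})$ near $r=j$. Hence $u_{rr}=\varsigma^2u_{tt}+\mathcal O(r^{-2})$. Subtracting the equation for $u_\infty$ from that for $\tilde u$ gives
\begin{equation}\label{eq:log}
\mathcal L(\tilde u-u_\infty)+\eps^2(\varsigma^2-\varsigma_\infty^2)\tilde u_{tt}-\eps^2\frac{(n-1)\varsigma}r\tilde u_t=\mathcal O(r^{-2}),
\end{equation}
where
\[
\mathcal L=\eps^2\varsigma_\infty^2\partial_t^2-\eps\partial_t+f'(u_\infty)-(\partial_t+\gamma)^{-1}
\]
acts on $T$-periodic functions. This operator is Fredholm of index zero. By Proposition~\ref{prop:kernel} its kernel is spanned by $u_\infty'$. Let the smooth function $u^*$ span the kernel of its adjoint.

We have $\langle u^*,u_\infty''\rangle\ne0$. Otherwise we could solve $\mathcal Lp_1=2\eps^2\varsigma_\infty u_\infty''$, and $p=xu_\infty'(t-\varsigma_\infty x)+p_1(t-\varsigma_\infty x)$ would contradict Proposition~\ref{prop:kernel}. We pair~\eqref{eq:log} with $u^*$, and integrate by parts to replace $\tilde u$ by $u_\infty$. This gives
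\[
\varsigma(r)=\varsigma_\infty+\frac{(n-1)K_\eps}r+\mathcal O(r^{-2}),\qquad K_\eps=\frac{\langle u^*,u_\infty'\rangle}{2\langle u^*,u_\infty''\rangle}.
\]
Integrating in $r$ and absorbing the constant into the profile completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

We have shown that a steady localized current turns an excitable FitzHugh--Nagumo medium into a periodic source of pulses. On the line the solution describes a nerve fiber that fires repetitively in both directions. In two and three dimensions it describes expanding rings and shells. The pacemaker sets the period through~\eqref{eq:knees}. The surrounding medium adjusts the pulse duration according to~\eqref{eq:Dode}, and selects the speed through~\eqref{eq:disp}.

The two bounds on the current play different roles. The inequality $I_0>\IH$ lets the pacemaker reach the lower fold. The inequality $I_0<\kn$ ensures that the surroundings have recovered when the front arrives, and that the back can sweep through the pacemaker. We do not claim that this second bound is sharp. When one of these two properties fails, one expects stalled layers or conduction of only some of the pulses. Such solutions, as well as pacemakers comparable in size to the wavelength and currents concentrated on the scale $\eps$, are not covered by our theorems.

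Because it rests on a fixed point theorem, the construction gives neither uniqueness nor stability of the pattern. Proposition~\ref{prop:kernel} is a nondegeneracy statement for the far field. A stability proof would also need linear estimates at the birth of the layers, where we have used only comparison arguments. Such estimates would also be the natural first step towards pacemakers without radial symmetry.

\appendix
\section{Entire solutions of the layer problem}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ign}]
Put $G(u)=\int_h^ug$. The function $g$ is negative on $(h,-1]$. On $[-1,\infty)$ it is a cubic with negative leading coefficient and $g(-1)\le0$, so it has at most two zeros greater than $-1$. Hence, if $G$ is positive somewhere on $[h,m]$ with $m\le h_1$, then $G<G(m)$ on $[h,m)$, $g>0$ on $[m,h_1)$, and $G(h_1)>0$. It suffices to prove that $G(h_1)>0$ and $\sup U=h_1$. The strong maximum principle then gives the convergence of translates.

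\emph{Step 1: one dimension.} Let $V$ be a bounded one-dimensional entire solution with $m=\sup V$, and suppose that $G$ is positive somewhere on $[h,m]$. We show that $m=h_1$, using a parabolic version of Modica's gradient bound~\cite{Mo}.

Let $P=\frac12V_y^2+G(V)$, and suppose that $\sup P>G(m)$. Passing to a limit of translates, we may assume that the supremum is attained at $(0,0)$. Where $P>G(m)$ we have $V_y\ne0$, and $P_y=V_yV_s$ gives
\[
P_s-P_{yy}=\frac{g(V)-V_{yy}}{V_y}\,P_y .
\]
By the strong maximum principle, $P(\cdot,0)$ is constant on $\R$. Then $|V_y(\cdot,0)|$ is bounded below, which is impossible. Thus $\frac12V_y^2\le G(m)-G(V)$.

Suppose that $m<h_1$. Passing to a limit of translates, assume that $V(0,0)=m$. The solution of $Z''+g(Z)=0$ with $Z(0)=m$ and $Z'(0)=0$ decreases to $h$ at finite points $\pm y_0$, because $G(m)>0$. The gradient bound gives $V(\cdot,0)\ge Z$ on $[-y_0,y_0]$. Since $V>h$ at $\pm y_0$, the strong maximum principle gives $V(0,s)>m$ for $s>0$, a contradiction.

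\emph{Step 2: hypothesis {\rm(i)}.} Let $m=\limsup_{|y|\to\infty}\sup_sU(y,s)$, where $y\in\R$ in the one-dimensional case. Some limit of translates of $U$ is one-dimensional with supremum $m$. By Step 1, it suffices to exclude that $G\le0$ on $[h,m]$.

Assume this, put $c_2=c_1/4$, and for small $\theta>0$ solve
\[
\Psi''=c_2\Psi'-g(\Psi),\qquad\Psi(0)=h+\theta,\qquad\Psi'(0)=0 .
\]
The energy $\frac12\Psi'^2+G(\Psi)$ starts at $\mathcal O(\theta^2)$ and has derivative $c_2\Psi'^2$. While $\Psi$ increases from $h+\theta$ to $\vartheta$, the energy gains at least $c_2\int_{h+\theta}^\vartheta\sqrt{2(G(h+\theta)-G(u))}\,du$. For small $\theta$ it has therefore become positive. Hence $\Psi$ keeps increasing until $\Psi(\xi_1)>m$ for some $\xi_1>0$.

Extend $\Psi$ by the constant $h+\theta$ to negative arguments. For $R\ge(n-1)/c_2$, the function $\Psi(|y|-R+2c_2s)$ is a supersolution on
\[
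\{s\le0,\ |y|\le R+\xi_1-2c_2s\}.
\]
For large $R$ it exceeds $U$ on the lateral boundary. As $s\to-\infty$, the time slices of this set recede from the boundary of the cone $\{|y|\le-c_1s\}$. On these slices $U\to h$ uniformly, since an entire solution with values in $[h,\vartheta]$ equals $h$. Comparison gives $U(0,0)\le h+\theta<\vartheta$, a contradiction.

\emph{Step 3: hypothesis {\rm(ii)}.} Here $z=U+1$ solves $z_s=\Delta z+z^2(1-z/3)$ with $0<z\le3$, and $G>0$ on $(h,h_1]$. Step 1 settles the one-dimensional case. In the radial case we place the center at the origin and follow the intersection argument of Pol\'a\v cik and Quittner~\cite{PQ}.

Suppose that $\sup z<3$, so that $z_s\ge\Delta z+C^{-1}z^2$. Testing with $\zeta_0(y/R)^4$, where $\zeta_0$ is a cutoff as in Lemma~\ref{lem:shadow}, and using Young's inequality gives
\[
\frac1\tau\int_{-\tau}^\tau\int_{B_R}z^2\,dy\,ds\le C\big(R^{n-4}+R^n/\tau\big).
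\]
As $n\le3$, there are times $s_j^\pm\to\pm\infty$ with $z(\cdot,s_j^\pm)\to0$ in $C^1_{\rm loc}$.

The radial steady state $Z$ with $Z(0)=z(0,0)$ decreases as long as it is positive. By the same estimate it cannot stay positive, so it has a first zero $\rho$, with $Z'(\rho)<0$. For large $j$, the function $z(\cdot,s_j^\pm)-Z$ has exactly one zero in the radial interval $[0,\rho]$. On the other hand, $z-Z$ is a radial solution of a linear parabolic equation and is positive at $\rho$. Its number of zeros is therefore nonincreasing in time, and drops strictly across any time at which there is a multiple zero, including one at the origin~\cite{CP}. There is such a zero at $s=0$, which is a contradiction.
\end{proof}

\end{document}
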